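\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title[Yasuda's bound for exponential actions]{Yasuda's bound is optimal for exponential actions on singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

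\begin{document}

\begin{abstract}
At every fixed point of a non-trivial exponential action of the additive group on an $n$-dimensional log pair we construct a divisorial valuation which the action raises by one and whose log discrepancy is at most $n(n-1)/2$. We deduce that if the quotient of such an action by $\Z/p$ or $\alpha_p$ is klt, and the fixed locus is non-empty of codimension at least two, then $p\leq n(n-1)/2$. This is the bound attained by Yasuda's linear examples.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Klt singularities are Cohen--Macaulay in characteristic zero \cite{Elk81}. Over a perfect field of characteristic $p>5$ the same holds in dimension three \cite{HW19,ABL22}. In higher dimension there are counterexamples for every $p$, and it is an open problem to determine how small their dimension can be in terms of $p$.

The order of magnitude $\sqrt{2p}$ was reached by Yasuda. Let $\Z/p$ act linearly on $\mathbb{A}^n$ by a single Jordan block, where $4\leq n\leq p$. The quotient is not Cohen--Macaulay \cite{ES80}, and it is klt as soon as
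\begin{equation}\label{e-yasuda}
p\leq \frac{n(n-1)}{2}
\end{equation}
(see \cite{Yas14}, \cite{Yas19} and \cite[Section 4]{Tot19}). Quotients of affine space by $\alpha_p$ have been studied from the same point of view in \cite{Pos25} and \cite{PRY26}.

A natural way to look for examples of smaller dimension is to start with a large Jordan block and to replace the affine space by a small invariant subvariety. The binary forms of degree $p-1$, for instance, contain many $\mathrm{SL}_2$-invariant cones of low dimension, such as secant varieties and loci of forms with multiple roots. Their embedding dimension is as large as $p$, so the computations available for linear actions say nothing about them.

In this article we show that this procedure never improves on \eqref{e-yasuda}. We call an action of $\Ga$ on an affine variety \emph{exponential} if the variety has a finite equivariant morphism to a vector space on which $t$ acts by $\exp(tN)$, for a nilpotent matrix $N$ with $N^p=0$ if $p>0$. In characteristic zero every action is exponential. We write $g\mapsto\sum_j t^jD_j(g)$ for the action on functions.

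\begin{thm}[See Theorem \ref{t-main}]\label{t-intro-main}
Let $(Y,\Delta)$ be an affine log pair of dimension $n$ over an algebraically closed field. Suppose that $Y$ carries a non-trivial exponential action of $\Ga$ with a fixed point $y$. Then there is a divisorial valuation $v$ whose centre contains $y$ and such that
\begin{enumerate}
\item $v(D_j(g))\geq v(g)+j$ for all $g\in\MO(Y)$ and all $j\geq 0$;
\item $A_{Y,\Delta}(v)\leq n(n-1)/2$.
\end{enumerate}
\end{thm}

The constant is sharp. It does not depend on the multiplicity, the embedding dimension or the Cartier index of $Y$, and $Y$ need not be Cohen--Macaulay. Comparing discrepancies on $Y$ and on its quotient gives the following.

\begin{thm}[See Theorem \ref{t-quotient}]\label{t-intro-quotient}
Let $Y$ be a normal affine variety of dimension $n$ over an algebraically closed field of characteristic $p>0$, with an exponential action of $\Ga$. Let $G\subset\Ga$ be $\Z/p$ or $\alpha_p$, and suppose that the fixed locus of $G$ is non-empty and has codimension at least two. If $(Y/G,\Delta)$ is klt for some effective $\Delta$, then $p\leq n(n-1)/2$.
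\end{thm}

For $p\geq5$, Yasuda's examples therefore have the smallest possible dimension in this class. The general problem is not settled here: we prove nothing about klt singularities which are not of this form.

Theorem \ref{t-intro-main} also has consequences in characteristic zero. K-semistable Fano varieties of given dimension form a bounded family once their volume is bounded from below \cite{Jia20}. For the degrees of unipotent orbits we obtain an explicit bound with no assumption on the volume.

\begin{thm}[See Corollary \ref{c-Kss}]\label{t-intro-Kss}
Let $X$ be a complex K-semistable klt Fano variety of dimension $n$, and let $C\subset X$ be the closure of a one-dimensional orbit of an action of $\Ga$. Then
\[ -K_X\cdot C\leq \frac{n(n+1)^2}{2}. \]
\end{thm}

\begin{remark}
The valuation in Theorem \ref{t-intro-main} is a Rees valuation of the filtration generated by the images of the operators $D_j$. Filtrations attached to unipotent group actions appear in the work of Codogni and Dervan \cite{CD16}. The passage to the integral closure is Seidenberg's argument \cite{Sei66}, and Lemma \ref{l-chains} is a standard argument of differential algebra. To estimate the log discrepancy in the presence of wild ramification we use Wronskians, in the spirit of \cite{SV86}, together with the description of the Frobenius neighbourhood of the diagonal by truncated symmetric powers (cf.\ \cite{Sun08}).
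\end{remark}

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item We work over an algebraically closed field $k$ of characteristic $p\geq0$. Varieties are integral, and valuations are real valued and trivial on $k$.
\item A \emph{log pair} $(Y,\Delta)$ consists of a normal variety and an effective $\Q$-divisor such that $K_Y+\Delta$ is $\Q$-Cartier. When a group acts on $Y$, we do not require $\Delta$ to be invariant.
\item A \emph{divisorial valuation} is a valuation $v=c\cdot\ord_E$, where $c>0$ and $E$ is a prime divisor over $Y$. Its \emph{log discrepancy} is $A_{Y,\Delta}(v)=c\,(1+a(E,Y,\Delta))$. If $(Y,\Delta)$ is klt (resp.\ lc) near a point $y$, then $A_{Y,\Delta}(v)>0$ (resp.\ $\geq0$) whenever the centre of $v$ contains $y$. We refer to \cite{KM98} for these notions.
\item Let $K=k(Y)$ have transcendence degree $n$. A valuation $v$ of $K$ is \emph{monomial in} $x_1,\dots,x_n\in K$, with weights $w_1,\dots,w_n\in\Z_{\geq0}$, if
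\[ v\Big(\sum_\alpha c_\alpha x^\alpha\Big)=\min\Big\{\sum_i\alpha_iw_i \;\Big|\; c_\alpha\neq0\Big\} \]
for every non-zero polynomial with coefficients $c_\alpha\in k$. In this case $K$ is finite over $k(x_1,\dots,x_n)$. If all the weights are zero, then $v$ is trivial. Otherwise $v$ is discrete and its residue field has transcendence degree $n-1$, so $v$ is divisorial by \cite[Lemma 2.45]{KM98}.
\end{enumerate}

\subsection{Logarithmic orders and Wronskians}

Let $(Y,\Delta)$ be a log pair of dimension $n$ with function field $K$, and put $\omega_K=\Omega^n_{K/k}$. Let $v=c\cdot\ord_E$ be a divisorial valuation with a centre on $Y$. For a non-zero form $\eta\in\omega_K^{\otimes M}$ we define
\[ \ell_v(\eta):=c\,(\ord_E(\eta)+M). \]
The divisor $\dv_Y(\eta)+M\Delta$ is $\Q$-Cartier, and the definition of the discrepancy reads
\begin{equation}\label{e-A}
M\cdot A_{Y,\Delta}(v)=\ell_v(\eta)-v(\dv_Y(\eta)+M\Delta).
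\end{equation}
In particular,
\begin{equation}\label{e-upper}
M\cdot A_{Y,\Delta}(v)\leq\ell_v(\eta)\quad\text{if $\eta$ is regular on the smooth locus of $Y$.}
\end{equation}

In positive characteristic we produce such forms as follows. Let $q$ be a power of $p>0$, and set
\[ \Lambda:=\{0,\dots,q-1\}^n,\qquad Q:=q^n,\qquad M:=\frac{q^n(q-1)}{2}. \]
Note that $\sum_{\alpha\in\Lambda}\alpha_i=M$ for each $i$. We fix an ordering of $\Lambda$.

If $z=(z_1,\dots,z_n)$ is a separating transcendence basis of $K$, then the monomials $z^\alpha$, $\alpha\in\Lambda$, form a basis of $K$ over $K^q$. Given $b_1,\dots,b_Q\in K$, we write $b_j=\sum_\alpha c_{j\alpha}^q z^\alpha$ and put
\[ \mathrm{Wr}(b):=\det(c_{j\alpha})^q\,(dz_1\wedge\dots\wedge dz_n)^{\otimes M}\in\omega_K^{\otimes M}. \]
We say that non-zero elements $b_j$ are \emph{$v$-independent} over a subfield $L\subset K$ if $v(\sum_j a_jb_j)=\min_j v(a_jb_j)$ for all $a_j\in L$.

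\begin{lem}\label{l-wronskian}
With this notation, the following hold.
\begin{enumerate}
\item The form $\mathrm{Wr}(b)$ does not depend on $z$.
\item If all $b_j$ are regular on $Y$, then $\mathrm{Wr}(b)$ is regular on the smooth locus of $Y$.
\item If $b_1,\dots,b_Q$ are $v$-independent over $K^q$, then $\mathrm{Wr}(b)\neq0$ and $\ell_v(\mathrm{Wr}(b))=\sum_jv(b_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), regard $P:=K\otimes_{K^q}K$ as a $K$-algebra through the left factor. With $u_i:=1\otimes z_i-z_i\otimes1$ we have $P=K[u_1,\dots,u_n]/(u_1^q,\dots,u_n^q)$. The elements $1\otimes z^\alpha=(z+u)^\alpha$ are obtained from the $u^\alpha$ by a unitriangular matrix. Hence
\[ \bigwedge_j(1\otimes b_j)=\det(c_{j\alpha})^q\bigwedge_\alpha u^\alpha \quad\text{in } \det\nolimits_K P. \]
Let $z'$ be another choice, with Jacobian matrix $J=(\partial z'_i/\partial z_l)$. Then $u'\equiv Ju$ modulo $(u_1,\dots,u_n)^2$. Therefore $\bigwedge u'^\alpha=\chi(J)\bigwedge u^\alpha$, where $\chi$ is the determinant of the natural representation of $\mathrm{GL}_n$ on $K[u]/(u_1^q,\dots,u_n^q)$. The character $\chi$ is a power of the determinant, and evaluating it on diagonal matrices gives $\chi=\det^M$. The form $(dz_1\wedge\dots\wedge dz_n)^{\otimes M}$ changes by the same factor, which proves (1).

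For (2), let $z$ be \'etale coordinates near a smooth point. The $z^\alpha$ form a local basis of $\MO_Y$ over $\MO_Y^q$, so the $c_{j\alpha}$ are regular there.

For (3), let $z_1$ be a uniformiser for $v$, and let $z_2,\dots,z_n$ be units whose residues form a separating transcendence basis of $k(E)$. These are \'etale coordinates at the generic point of $E$, so
\[ \ell_v\big((dz_1\wedge\dots\wedge dz_n)^{\otimes M}\big)=cM=\sum_{\alpha\in\Lambda} v(z^\alpha). \]
The $z^\alpha$ are $v$-independent over $K^q$. Indeed, the values of $1,z_1,\dots,z_1^{q-1}$ are distinct modulo $qc\Z$, and the residues of the monomials in $z_2,\dots,z_n$ are linearly independent over $k(E)^q$. It follows that $v(c_{j\alpha}^q)\geq v(b_j)-v(z^\alpha)$, and so
\[ v\big(\det(c_{j\alpha})^q\big)\geq\sum_jv(b_j)-\sum_\alpha v(z^\alpha). \]
The $b_j$ also form a $v$-independent basis of $K$ over $K^q$. Thus the matrix is invertible, and the same argument applied to its inverse gives the opposite inequality.
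\end{proof}

\subsection{Log discrepancies of monomial valuations}

The next estimate is the usual ramification formula when $p=0$. When $p>0$ the extension $K/k(x_1,\dots,x_n)$ may be inseparable or wildly ramified at $v$, and the form $dx_1\wedge\dots\wedge dx_n$ no longer gives the bound.

\begin{proposition}\label{p-monomial}
Let $(Y,\Delta)$ be an affine log pair of dimension $n$. Let $v$ be a non-trivial valuation of $K=k(Y)$ which is non-negative on $S=\MO(Y)$. If $v$ is monomial in $x_1,\dots,x_n\in S$ with weights $w_1,\dots,w_n$, then
\[ A_{Y,\Delta}(v)\leq w_1+\dots+w_n. \]
\end{proposition}

\begin{proof}
Write $v=c\cdot\ord_E$.

Suppose first that $p=0$. After a monomial substitution given by a matrix in $\mathrm{GL}_n(\Z)$, we obtain $x'_1,\dots,x'_n$ with $v(x_1')>0$ and $v(x'_i)=0$ for $i\geq2$. The residues of $x_2',\dots,x_n'$ are algebraically independent. Write $x'_1=uz^e$, where $z$ is a uniformiser, $u$ is a unit and $e>0$. The form
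\[ \frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}=\pm\Big(e\frac{dz}{z}+\frac{du}{u}\Big)\wedge\frac{dx'_2}{x'_2}\wedge\dots\wedge\frac{dx'_n}{x'_n} \]
has a simple pole along $E$. Hence $\ell_v(dx_1\wedge\dots\wedge dx_n)=\sum_i w_i$, and \eqref{e-upper} applies.

Suppose now that $p>0$. For a subfield $L\subset K$, let $\gr L$ be the graded ring associated with $v$. Its non-zero homogeneous elements are invertible, so graded modules over it are free and have a well-defined rank. Elements of $K$ are $v$-independent over $L$ exactly when their initial forms are linearly independent over $\gr L$.

Take $L=k(x_1,\dots,x_n)$. The rank $d$ of $\gr K$ over $\gr L$ is at most $[K:L]$. The $\gr L$-span of the initial forms of elements of $S$ is a graded domain which is finite over $\gr L$. Its non-zero homogeneous elements are therefore invertible, and so it equals $\gr K$. Thus we can choose $s_1,\dots,s_d\in S$ whose initial forms are a basis of $\gr K$ over $\gr L$.

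Let $q$ be a power of $p$, and let $\Lambda,Q,M$ be as above. Since $v$ is monomial, the initial forms of the $x^\alpha$, $\alpha\in\Lambda$, are a basis of $\gr L$ over $\gr L^q$. Hence the initial forms of the $dQ$ elements $s_lx^\alpha\in S$ are a basis of $\gr K$ over $\gr L^q$. List these elements as $g_1,\dots,g_{dQ}$, with $v(g_1)\leq\dots\leq v(g_{dQ})$.

By Frobenius, $\gr K^q$ has rank $d$ over $\gr L^q$. So the initial forms of $g_1,\dots,g_{(j-1)d+1}$ span a $\gr K^q$-module of rank at least $j$. We can therefore choose $b_1,\dots,b_Q$ inductively, with $b_j\in\{g_1,\dots,g_{(j-1)d+1}\}$, so that they are $v$-independent over $K^q$. The value $v(b_j)$ is at most the average of $v(g_{(j-1)d+1}),\dots,v(g_{jd})$. Summing over $j$, we get
\[ \sum_{j=1}^Qv(b_j)\leq\frac1d\sum_{l,\alpha}v(s_lx^\alpha)=\frac Qd\sum_{l=1}^dv(s_l)+M\sum_{i=1}^nw_i. \]
Lemma \ref{l-wronskian} and \eqref{e-upper}, applied to $\eta=\mathrm{Wr}(b)$, now give
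\[ A_{Y,\Delta}(v)\leq\sum_{i=1}^nw_i+\frac{2}{d(q-1)}\sum_{l=1}^dv(s_l). \]
Neither $d$ nor the $s_l$ depend on $q$. Letting $q$ tend to infinity proves the statement.
\end{proof}

\section{A valuation at a fixed point}

In this section we prove Theorem \ref{t-intro-main}.

\begin{definition}
Let $V$ be a finite-dimensional vector space and let $N$ be a nilpotent endomorphism of $V$. If $p>0$, assume that $N^p=0$. Then $\Ga$ acts on $V$ by $\exp(tN)=\sum_jt^jN^j/j!$, where the sum is restricted to $j<p$ if $p>0$. An action of $\Ga$ on an affine variety $Y$ is \emph{exponential} if there is a finite equivariant morphism $Y\to V$ for some such $(V,N)$.
\end{definition}

Examples are the closed $\Ga$-stable subvarieties of $V$ and their normalisations.

Given an exponential action on $Y=\Spec S$, we write the coaction as $g\mapsto\sum_jt^jD_j(g)$. We put $\xi:=D_1$, which is a derivation of $S$, and we let $W\subset S$ be the image of $V^*$. Then $S$ is finite over $k[W]$. On $W$ we have $D_j=\xi^j/j!$, except that $D_j=0$ when $j\geq p>0$.

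\subsection{Construction}

\begin{lem}\label{l-chains}
Let $L/k$ be a finitely generated field extension of transcendence degree $n$, with a $k$-derivation $\partial$. Suppose that $L$ is generated by the elements $\partial^jf_i$, for $1\leq i\leq r$ and $j\geq0$. Then there are integers $m_i\geq0$ with $\sum_im_i=n$ such that the elements $\partial^jf_i$ with $0\leq j<m_i$ are algebraically independent.
\end{lem}

\begin{proof}
As $k$ is perfect, $\Omega_{L/k}$ has dimension $n$. The Lie derivative $\mathcal{L}$ acts on it by $\mathcal{L}(g\,dh)=\partial g\,dh+g\,d(\partial h)$. Let $U_i$ be the span of the forms $d(\partial^jf_l)$ with $l\leq i$ and $j\geq0$. It is stable under $\mathcal L$, and $U_r=\Omega_{L/k}$.

Let $m_i$ be the least $m\geq0$ such that
\[ d(\partial^mf_i)\in U_{i-1}+\sum_{j<m}L\,d(\partial^jf_i). \]
For $m=m_i$ the right-hand side is stable under $\mathcal{L}$ and contains $df_i$, so it equals $U_i$. Consequently the forms $d(\partial^jf_i)$ with $j<m_i$ are a basis of $\Omega_{L/k}$. There are $n$ of them, and $L$ is algebraic over the field generated by the corresponding elements. These elements are thus a transcendence basis.
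\end{proof}

\begin{proposition}\label{p-valuation}
Let $Y=\Spec S$ be a normal affine variety of dimension $n$ with a non-trivial exponential action, and let $y\in Y$ be a fixed point. Then there is a non-trivial valuation $v$ of $K=k(Y)$ with the following properties.
\begin{enumerate}
\item $v$ is non-negative on $S$, and its centre contains $y$.
\item $v(D_j(g))\geq v(g)+j$ for all $g\in S$ and $j\geq0$.
\item There are $f_1,\dots,f_r\in W$ and positive integers $m_1,\dots,m_r$ with sum $n$ such that $v$ is monomial in the elements $\xi^jf_i$, $0\leq j<m_i$, and $\xi^jf_i$ has weight $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau$ be a variable and consider the finitely generated algebra
\[ B_0:=k\big[\tau,\ \tau^{-j}D_j(f) \;\big|\; f\in W,\ j\geq0\big]\subset S[\tau,\tau^{-1}]. \]
Let $B$ be its integral closure in $K(\tau)$. Since $S$ is normal and finite over $k[W]$, the ring $B$ is a normal domain of dimension $n+1$, it is finite over $B_0$, and $S[\tau]\subset B\subset S[\tau,\tau^{-1}]$.

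We rescale the action by $\tau^{-1}$. That is, we let $\Ga$ act on $S[\tau,\tau^{-1}]$ through the coaction
\[ \rho(\tau)=\tau,\qquad\rho(g)=\sum_jt^j\tau^{-j}D_j(g)\quad(g\in S). \]
The identity $D_jD_i=\binom{i+j}{i}D_{i+j}$ shows that $\rho(B_0)\subset B_0[t]$. The integral closure of $B_0[t]$ in $K(\tau)[t]$ is $B[t]$. Hence $\rho(B)\subset B[t]$, and $\Ga$ acts on $\Spec B$.

Evaluation at $y$ defines a homomorphism $S[\tau,\tau^{-1}]\to k[\tau,\tau^{-1}]$. As $y$ is fixed, $D_j(f)$ vanishes at $y$ for $j>0$. So $B_0$ is mapped into $k[\tau]$, and therefore so is $B$. Let $\mathfrak n$ be the kernel of $B\to k[\tau]/(\tau)$. It contains $\tau$, and $\mathfrak n\cap S$ is the ideal of $y$.

Choose a minimal prime $\mathfrak p$ of $\tau B$ contained in $\mathfrak n$. It has height one. Let $v$ be the valuation $\ord_{\mathfrak p}/\ord_{\mathfrak p}(\tau)$ of $K(\tau)$; we use the same letter for its restriction to $K$. Since $S\subset B$ and $\mathfrak p\subset\mathfrak n$, property (1) holds.

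The group $\Ga$ is connected and fixes $\tau$. It therefore preserves $\mathfrak p$ and $v$. For $g\in B$, each coefficient of the polynomial $\rho(g)\in B[t]$ is a $k$-linear combination of translates of $g$, by Lagrange interpolation. So each coefficient has value at least $v(g)$. For $g\in S$ this is property (2). Since $D_j(g)\neq0$ for some $g\in S$ and some $j>0$, it follows that $v$ is non-trivial on $K$.

It remains to prove (3). The coefficient of $t$ in $\rho$ is the derivation $\partial:=\tau^{-1}\xi$. It preserves $B_0$, and by the previous paragraph it preserves $\mathfrak p$. It thus induces a derivation of the fraction field $L$ of $B_0/(\mathfrak p\cap B_0)$. The ring $B/\mathfrak p$ has dimension $n$ and is finite over $B_0/(\mathfrak p\cap B_0)$, so $L$ has transcendence degree $n$. Moreover, $L$ is generated by the classes of the elements $\partial^jf=\tau^{-j}\xi^jf$ with $f\in W$.

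We apply Lemma \ref{l-chains} to a basis of $W$ and discard the indices with $m_i=0$. This gives $f_i$ and $m_i$, with $\sum_im_i=n$, such that the elements $\tau^{-j}\xi^jf_i$, $j<m_i$, are algebraically independent modulo $\mathfrak p$.

Put $x_{ij}:=\xi^jf_i$ and give it weight $j$. Let $F$ be a non-zero polynomial, and let $F_w$ be its part of lowest weight $w$. Then
\[ \tau^{-w}F(x_{ij})\equiv F_w(\tau^{-j}x_{ij})\not\equiv0\pmod{\mathfrak p}. \]
Hence $v(F(x_{ij}))=w$, which is (3).
\end{proof}

\subsection{The bound on the log discrepancy}

\begin{thm}\label{t-main}
Let $(Y,\Delta)$ be an affine log pair of dimension $n$. Suppose that $Y$ has a non-trivial exponential action with a fixed point $y$. Then the valuation $v$ of Proposition \ref{p-valuation} is divisorial, and
\[ A_{Y,\Delta}(v)\leq\frac{n(n-1)}{2}. \]
\end{thm}

\begin{proof}
The valuation is non-trivial and monomial in $n$ regular functions, so it is divisorial. By Proposition \ref{p-monomial},
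\[ A_{Y,\Delta}(v)\leq\sum_{i=1}^r\sum_{j=0}^{m_i-1}j=\sum_{i=1}^r\binom{m_i}{2}\leq\binom n2. \qedhere \]
\end{proof}

\begin{remark}
The constant cannot be improved. Let $N$ act on $Y=\mathbb{A}^n$ by a single Jordan block, where $n\geq2$, and $n\leq p$ if $p>0$. There are coordinates $x_j=\xi^jx_0$, $0\leq j<n$. Any divisorial valuation $v$ with a centre on $Y$ which satisfies Proposition \ref{p-valuation}(2) has $v(x_j)\geq j$. The union of the coordinate hyperplanes is log canonical, so $A_Y(v)\geq\sum_jv(x_j)\geq n(n-1)/2$.
\end{remark}

\section{Klt quotients by $\Z/p$ and $\alpha_p$}

In this section $p>0$, and $G$ is one of the subgroup schemes $\Z/p$ and $\alpha_p$ of $\Ga$. We fix a normal affine variety $Y=\Spec S$ of dimension $n$ with an exponential action, and we assume that the fixed locus of $G$ has codimension at least two. The quotient $X:=Y/G$ is normal. The morphism $\pi\colon Y\to X$ is finite of degree $p$, and it is a $G$-torsor away from the fixed locus.

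Let $K_0\subset K$ be the function fields of $X$ and $Y$. We set $\delta:=\xi$ if $G=\alpha_p$. If $G=\Z/p$, we set $\delta:=\sigma-1$, where $\sigma=\sum_jD_j$ is the action of $1\in\Ga$. In both cases $\delta$ extends to a $K_0$-linear endomorphism of $K$ with kernel $K_0$, and $\delta^p=0$. Put
\[ \Tr:=\delta^{p-1}\colon K\to K_0. \]

Where $\pi$ is a torsor, $\Tr$ generates $\mathcal{H}om(\pi_*\MO_Y,\MO_X)$ as a $\pi_*\MO_Y$-module. For $G=\Z/p$, this is because $\Tr=\sum_i\sigma^i$ is the trace of an \'etale cover. For $G=\alpha_p$, we have locally $\MO_Y=\MO_X[z]/(z^p-h)$ with $\xi=\partial/\partial z$, and $-\Tr$ extracts the coefficient of $z^{p-1}$.

\begin{proposition}\label{p-different}
Let $(X,\Delta)$ be a log pair. Then $(Y,\pi^*\Delta)$ is a log pair. Let $v$ be a divisorial valuation with a centre on $Y$ such that $v(\delta g)\geq v(g)+1$ for all $g\in S$, and let $v_0$ be its restriction to $K_0$. Then
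\[ A_{X,\Delta}(v_0)\leq A_{Y,\pi^*\Delta}(v)-(p-1). \]
\end{proposition}

\begin{proof}
The first assertion holds because $\pi$ is a torsor in codimension one, so that $K_Y=\pi^*K_X$; we recover this equality below.

The inequality $v(\delta g)\geq v(g)+1$ extends to all $g\in K^*$. For $G=\alpha_p$, this holds because $g\mapsto\xi g/g$ takes products to sums. For $G=\Z/p$, it holds because $g\mapsto\sigma g/g$ is multiplicative and the elements $u$ with $v(u-1)\geq1$ form a group. In particular,
\begin{equation}\label{e-trace}
v(\Tr g)\geq v(g)+p-1\qquad\text{for all } g\in K.
\end{equation}
The valuation $v_0$ is divisorial, and $v$ is its only extension to $K$. Indeed, $K/K_0$ is purely inseparable if $G=\alpha_p$, and $v$ is $\sigma$-invariant if $G=\Z/p$. So the valuation ring $R$ of $v$ is the integral closure in $K$ of the valuation ring $R_0$ of $v_0$.

Choose a normal projective variety $X'$, with a birational morphism to a normal compactification of $X$, on which $v_0$ is given by a prime divisor. Let $\pi'\colon Y'\to X'$ be the normalisation in $K$. Duality for finite morphisms \cite[Proposition 5.68]{KM98} gives an isomorphism
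\[ \pi'_*\omega_{Y'}\simeq\mathcal{H}om(\pi'_*\MO_{Y'},\omega_{X'}). \]
It identifies $\omega_K$ with $\Hom_{K_0}(K,\omega_{K_0})$, and $\omega_R$ with $\Hom_{R_0}(R,\omega_{R_0})$.

Fix a non-zero $\theta\in\omega_{K_0}$, and let $\eta\in\omega_K$ correspond to $g\mapsto\Tr(g)\theta$. The morphisms $\pi'$ and $\pi$ agree over the codimension one points of $X$, and there $\Tr$ is a generator. Hence $\dv_Y(\eta)=\pi^*\dv_X(\theta)$. By \eqref{e-A}, it remains to prove that
\[ \ell_v(\eta)\geq\ell_{v_0}(\theta)+p-1. \]

Suppose not. A non-zero form lies in $\omega_R$ (resp.\ $\omega_{R_0}$) if and only if $\ell_v$ (resp.\ $\ell_{v_0}$) is positive on it. Choose $h\in K$ with $v(h)=-\ell_v(\eta)$. Then $h\eta\notin\omega_R$. On the other hand, for every $g\in R$ with $\Tr(gh)\neq0$, inequality \eqref{e-trace} gives
\[ \ell_{v_0}(\Tr(gh)\theta)\geq-\ell_v(\eta)+p-1+\ell_{v_0}(\theta)>0. \]
Thus $h\eta$ maps $R$ into $\omega_{R_0}$, which is a contradiction.
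\end{proof}

\begin{thm}\label{t-quotient}
Let $y\in Y$ be a point fixed by $G$, and let $(X,\Delta)$ be a log pair.
\begin{enumerate}
\item If $(X,\Delta)$ is klt near $\pi(y)$, then $p\leq n(n-1)/2$.
\item If $(X,\Delta)$ is lc near $\pi(y)$, then $p\leq n(n-1)/2+1$.
\end{enumerate}
\end{thm}

\begin{proof}
The image of $y$ in $V$ is killed by $N$. For $G=\Z/p$ this follows because $\exp(N)-1$ is the product of $N$ and an invertible polynomial in $N$. The $\Ga$-orbit of $y$ is therefore contained in a fibre of the finite morphism $Y\to V$, and so $y$ is fixed by $\Ga$.

Apply Theorem \ref{t-main} to $(Y,\pi^*\Delta)$. On $S$ the operator $\delta$ is either $D_1$ or $\sum_{j\geq1}D_j$. Hence the resulting valuation $v$ satisfies the hypothesis of Proposition \ref{p-different}. The centre of $v_0$ contains $\pi(y)$, and
\[ A_{X,\Delta}(v_0)\leq\frac{n(n-1)}{2}-(p-1). \]
The right-hand side is an integer. It is positive in case (1) and non-negative in case (2).
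\end{proof}

Every representation of $G$ is the restriction of $t\mapsto\exp(tN)$ for a unique $N$ with $N^p=0$; for $G=\Z/p$, one takes the truncated logarithm of the generator. This leads to a statement in which only an action of $G$ is given.

\begin{cor}
Let $V$ be a representation of $G$ whose Jordan blocks have size at most $m$. Let $Z\subset V$ be a normal $G$-stable closed subvariety of dimension $n$, on which the fixed locus of $G$ is non-empty and of codimension at least two. Suppose that $Z$ is the common zero set of polynomials of degree at most $e$, where $e(m-1)<p$. If $(Z/G,\Delta)$ is klt for some $\Delta$, then $p\leq n(n-1)/2$.
\end{cor}

\begin{proof}
Let $F$ be one of the equations, and let $z\in Z(k)$. The polynomial $F(\exp(tN)z)\in k[t]$ has degree at most $e(m-1)<p$. It vanishes on the subscheme $G\subset\Ga$, which has length $p$, so it is zero. Thus $Z$ is $\Ga$-stable, and Theorem \ref{t-quotient} applies.
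\end{proof}

\begin{remark}
Let $p\geq5$, and let $n$ be the least integer satisfying \eqref{e-yasuda}. Then $4\leq n\leq p$. Yasuda's quotient of $\mathbb{A}^n$ is klt and belongs to the class considered here. So $n$ is exactly the least dimension of a klt quotient as in Theorem \ref{t-quotient}.
\end{remark}

\begin{remark}
The inequality in Theorem \ref{t-quotient} does not hold for arbitrary actions of $G$: Totaro \cite{Tot24} constructs a terminal quotient of a smooth threefold by $\Z/5$. We use the extension to $\Ga$ when passing from $B_0$ to $B$ in Proposition \ref{p-valuation}, since in characteristic $p$ a derivation need not preserve the integral closure. We do not know whether a bound of order $n^2$ holds for all actions of $G$ on normal varieties.
\end{remark}

\section{Unipotent orbits on Fano varieties}

In this section $p=0$. We prove Theorem \ref{t-intro-Kss} by applying Proposition \ref{p-valuation} at the vertex of a cone.

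\begin{thm}\label{t-lct}
Let $(X,\Delta)$ be a projective klt pair of dimension $n$, and let $L$ be an ample $\Q$-Cartier $\Q$-divisor. Suppose that $\Ga$ acts on $X$, and let $C$ be the closure of a one-dimensional orbit. Then there is an effective $\Q$-divisor $D\sim_\Q L$ such that
\[ \lct(X,\Delta;D)\leq\frac{n(n+1)}{2\,(L\cdot C)}. \]
\end{thm}

\begin{proof}
The statement is unchanged if we replace $L$ by a multiple. By \cite[Corollary 1.6]{MFK94}, we may thus assume that $L$ is a very ample $\Ga$-linearised line bundle. Put
\[ S:=\bigoplus_{m\geq0}H^0(X,mL),\qquad W:=H^0(X,L),\qquad V:=W^*. \]
The cone $\Spec S$ is normal of dimension $n+1$ and finite over $V$, and its vertex is a fixed point. Let $v$, $f_i$ and $m_i$ be given by Proposition \ref{p-valuation}, so that $\sum_im_i=n+1$ and $v(f_1)=0$.

Let $U\subset X$ be the affine open set where $f_1\neq0$. Its coordinate ring is the degree zero part of $S[f_1^{-1}]$, so $v$ is non-negative on it. The restriction of $v$ to $k(X)$ is monomial in the $n$ functions
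\[ \xi^jf_i/f_1\in\MO(U),\qquad 0\leq j<m_i,\quad(i,j)\neq(1,0), \]
and $\xi^jf_i/f_1$ has weight $j$.

Let $d\geq1$ be the largest integer such that $\xi^dW\neq0$. Choose $f\in W$ with $s:=\xi^df\neq0$, and let $D\in|L|$ be the divisor of $s$. Then $v(D)=v(s/f_1)\geq d$. In particular $v$ is non-trivial on $k(X)$. Proposition \ref{p-monomial}, applied on $U$, gives $A_{X,\Delta}(v)\leq\binom{n+1}{2}$. Therefore
\[ \lct(X,\Delta;D)\leq\frac{A_{X,\Delta}(v)}{v(D)}\leq\frac{n(n+1)}{2d}. \]

Finally, lift a point of the orbit to a vector $x\in V$. The map $t\mapsto\exp(tN)x$ parametrises the orbit by polynomials of degree at most $d$. Hence $L\cdot C\leq d$.
\end{proof}

\begin{cor}\label{c-Kss}
Let $X$ be a complex K-semistable klt Fano variety of dimension $n$. If $C$ is the closure of a one-dimensional orbit of an action of $\Ga$ on $X$, then $-K_X\cdot C\leq n(n+1)^2/2$.
\end{cor}

\begin{proof}
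By a theorem of Fujita and Odaka \cite[Theorem 3.5]{FO18}, K-semistability implies that $\lct(X;D)\geq1/(n+1)$ for every effective $D\sim_\Q-K_X$. We conclude by Theorem \ref{t-lct} with $L=-K_X$.
\end{proof}

\begin{remark}
No such bound holds for all klt Fano varieties. On $\mathbb{P}(1,1,m)$, the general orbit of $[x:y:z]\mapsto[x+ty:y:z]$ has anticanonical degree $m+2$. On $\mathbb{P}^n$, a rational normal curve is the closure of an orbit and has anticanonical degree $n(n+1)$. We do not know whether this is the largest possible value in the K-semistable case.
\end{remark}

\end{document}
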